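# Short proofs of the glueing and classification theorems for peculiar modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zibrowius showed that the link Floer homology of a union of two 4-ended tangles is determined by their peculiar modules, and that peculiar modules are classified by immersed curves. We give short proofs of both results. For the first, we join two nice Heegaard diagrams along sixteen squares and find that the resulting link Floer complex is a morphism complex on the nose. No bordered theory is needed. For the second, we pass repeatedly to the associated graded of two flags, which gives existence and uniqueness of the curves at once.

## Introduction

### The glueing theorem

Let $T_1$ and $T_2$ be oriented 4-ended tangles in integer homology balls. Suppose that glueing the balls, so that ends and sites with equal labels are matched, produces an oriented link $L$. In [Z], Zibrowius assigns to every such tangle $T$ a curved complex $\mathrm{CFT}^\partial(T)$ over an algebra $\mathcal A^\partial$, its *peculiar module*, and proves that these modules determine $\widehat{\mathrm{HFL}}(L)$.

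Write $\mathrm r$ for reversing the orientation of all strands and $\mathrm m$ for reversing that of the ambient ball. Let $V$ be the two-dimensional space supported in a single $\delta$-grading and in Alexander gradings $t^{\pm1}$. Put $\nu=|T_1|+|T_2|-|L|-2\in\{0,1\}$. We work over $\mathbb F_2$. As in [Z], the gradings of tangle and link invariants are relative, and colours on the same component of $L$ are identified.

**Theorem 0.1** (2.11, 2.12). *There is a bigraded isomorphism*
$$\widehat{\mathrm{HFL}}(L)\otimes V^{\nu}\cong H_*\,\mathrm{Mor}\big(\mathrm{CFT}^\partial(\mathrm{mr}\,T_1),\mathrm{CFT}^\partial(T_2)\big).$$
*Moreover, there is a bounded, strictly unital type AA structure $\mathcal P$, independent of the tangles, such that*
$$\widehat{\mathrm{CFL}}(L)\otimes V^{\nu}\simeq \mathrm r(\mathrm{CFT}^\partial(T_1))\boxtimes\mathcal P\boxtimes \mathrm{CFT}^\partial(T_2).$$

The original proof combines Zarev's bordered sutured pairing theorem, the computation of a bimodule, and a comparison between two kinds of holomorphic curve counts. It reaches the first formula only after the classification below.

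We prove the first formula directly, by matching bigons and rectangles. The bimodule $\mathcal P$ that results is simply a 16-dimensional quotient of $\mathcal A^\partial$. It differs from the eight-generator bimodule of [Z], which we do not use.

### Classification of peculiar modules

**Theorem 0.2** (3.9, 4.2). *Homotopy classes of peculiar modules $C$ are in bijection with finite collections $\Gamma(C)$ of distinct primitive graded loops on the 4-punctured sphere, each with a non-zero local system. Loops are taken up to homotopy and local systems up to similarity. There is a graded isomorphism*
$$H_*\,\mathrm{Mor}(C,C')\cong \mathrm{HF}(\Gamma(C),\Gamma(C')).$$

Writing $\Gamma_T=\Gamma(\mathrm{CFT}^\partial(T))$, the two theorems combine to give the geometric form of the glueing formula.

**Corollary 0.3.** $\widehat{\mathrm{HFL}}(L)\otimes V^\nu\cong\mathrm{HF}(\Gamma_{\mathrm{mr}\,T_1},\Gamma_{T_2})$.

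In [Z], the curves are produced by the arrow-sliding algorithm of [HRW], and their uniqueness is shown separately by pairing with test curves. Here one induction does both.

From [Z] we take only the construction of $\mathrm{CFT}^\partial(T)$ as a tangle invariant, which is needed to state Theorem 0.1. The other Floer-theoretic inputs are the standard Facts 2.1 and 2.2.

### Related work

The triangles in Definition 2.4 are a one-strand form of the diagram of Auroux [A] and Zarev [Za]. Lipshitz, Ozsváth and Thurston used that diagram, together with the bordered pairing theorem, to express Heegaard Floer homology as a morphism space [LOT2]. Pairing theorems are proved by way of nice diagrams in [LOT1] and [PV]. The homotopy in Lemma 1.5 is a variant of the familiar one obtained by differentiating a matrix factorisation, as in [KR].

Nets, the classification of their representations, and their use for curves on surfaces are due to Haiden, Katzarkov and Kontsevich [HKK, section 4], following Nazarova and Roiter [NR]. Our proof of Theorem 3.5 is a version of the Nazarova–Roiter idea of reducing a matrix problem to another of the same kind, carried out at all edges simultaneously.

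Lemma 3.6 corresponds to the simply-faced normal form in [Z]. Section 4 keeps the outline of the corresponding argument in [Z], but replaces its case analysis by a parity count.

## 1. Preliminaries: peculiar modules and their truncations

We first fix notation. We then show that morphism spaces can be computed over a finite-dimensional algebra.

### 1.1. Peculiar modules

The boundary sphere $S$ of a tangle has an equator $S^1$ that separates the *front* hemisphere from the *back*. The four tangle ends, which we call *marks*, divide $S^1$ into four *sites*. We orient $S^1$ as the boundary of the front and identify it with $\mathbb R/4\mathbb Z$, with the marks at the integers.

**Definition 1.1.** Consider the quiver with a vertex for each site and two arrows for each mark $m$. The arrow $p_m$ crosses $m$ in the positive direction and $q_m$ crosses it in the negative direction. The algebra $\mathcal A^\partial$ is its path algebra modulo $p_mq_m=q_mp_m=0$, with paths composed from right to left.

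A basis is given by the $p$-paths and the $q$-paths, where the idempotents count as both. We put $p=\sum p_m$ and $q=\sum q_m$. We write $p_m(a)$ and $q_m(a)$ for the number of times $p_m$ and $q_m$ occur in a path $a$. The $\delta$-grading of a path is half its length.

**Definition 1.2.** A *peculiar module* is a finite-dimensional graded vector space $C=\bigoplus_s C_s$, indexed by the sites, with a matrix $d$ over $\mathcal A^\partial$ such that $d^2=p^4+q^4$. The map $d$ raises $\delta$ by one and preserves any Alexander gradings. We write its entries as arrows $x\xrightarrow{b}y$, where $b$ is a path from the site $s(x)$ to the site $s(y)$.

The complex $\mathrm{Mor}(C,C')$ has a basis of triples $(x,a,y)$. Here $x$ and $y$ are generators of $C$ and $C'$, and $a$ is a path from $s(x)$ to $s(y)$. Such a triple has degree $\mathrm{gr}(y)+\mathrm{gr}(a)-\mathrm{gr}(x)$, and
$$D(x,a,y)=\sum_{x'\xrightarrow{b}x}(x',ab,y)+\sum_{y\xrightarrow{b}y'}(x,ba,y').\tag{1}$$

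**Definition 1.3** ([Z, section 2]). A *peculiar Heegaard diagram* for $T\subset M$ is a multi-pointed diagram $(\Sigma,\boldsymbol\alpha^c\cup\{S^1\},\boldsymbol\beta)$ for $M\cup B^3$ in which one $\alpha$-circle is the equator of $\partial M$, with its four marks.

Next to the mark $m$ there are basepoints $p_m$ at the front and $q_m$ at the back. Each closed component of $T$ has basepoints $z_l$ and $w_l$. The complement of the $\alpha$-circles has a front component containing all $p_m$, a back component containing all $q_m$, and a component for each pair $z_l,w_l$. The complement of the $\beta$-circles has one component for each component of $T$, containing its basepoints.

A generator $x$ has one coordinate on $S^1$, which lies on a site $s(x)$. The $\alpha$-boundary of a domain $\phi\in\pi_2(x,y)$ runs from $x$ to $y$. Its part $\partial_{S^1}\phi$ on $S^1$ has multiplicity $p_m(\phi)-q_m(\phi)$ at $m$.

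For $\phi\ge0$, the *label* $a(\phi)$ is zero if $\phi$ covers some $z_l$ or $w_l$, or both some $p_m$ and some $q_{m'}$. Otherwise it is the path traced out by $\partial_{S^1}\phi$. For an admissible diagram, $\mathrm{CFT}^\partial(T)$ has an arrow labelled $a(\phi)$ for each holomorphic disc of index one. It is a peculiar module whose homotopy type depends only on $T$.

Each grading is determined by a number $\epsilon$ and by weights on the basepoints $*$, through
$$\mathrm{gr}(y)-\mathrm{gr}(x)=\epsilon\,\mu(\phi)-\sum_*\mathrm{wt}(*)\,n_*(\phi)\qquad\text{for }\phi\in\pi_2(x,y).\tag{2}$$

- For $\delta$, we have $\epsilon=1$. The points $p_m,q_m$ have weight $\frac12$, and $z_l,w_l$ have weight $1$.
- For the Alexander grading of a component, we have $\epsilon=0$, and only the basepoints of that component have non-zero weight. The points $p_m,q_m$ have weight $+1$ at an incoming end and $-1$ at an outgoing end. The points $z_l$ and $w_l$ have weights $2$ and $-2$.

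The same weights grade $\mathcal A^\partial$. Formula (2) also grades link diagrams, where all basepoints are of type $z$ or $w$.

### 1.2. Truncation

**Definition 1.4.** For marks $i$ and $j$, let $A=A_{ij}=\mathcal A^\partial/(p_i,q_j)$. This algebra has dimension 16. We denote by $\mathrm{Mor}_A(C,C')$ the complex (1) with all labels taken in $A$.

**Lemma 1.5.** *The quotient map $\mathrm{Mor}(C,C')\to\mathrm{Mor}_A(C,C')$ is a quasi-isomorphism.*

*Proof.* The kernel is a direct sum of complexes $K_p\oplus K_q$, spanned by the triples whose path contains $p_i$, respectively $q_j$. By symmetry, it suffices to contract $K_p$. For this we may set $q=0$, so that the differential $d'$ of $C'$ squares to $p^4$.

Let $E$ be the derivation of the algebra of $p$-paths given by $E(a)=p_i(a)\,a$. Applying it to $d'^2=p^4$ gives
$$d'E(d')+E(d')d'=p^4.$$
For $f\in K_p$, every path in $E(d')f$ contains $p_i$ at least twice. Such a path is $p^4$ times a unique path that still contains $p_i$. Hence $h(f)=p^{-4}E(d')f$ defines a map $K_p\to K_p$. The displayed identity gives $Dh+hD=\mathrm{id}$. $\square$

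## 2. Glueing nice diagrams

In this section we construct a Heegaard diagram for $L$ whose chain complex is $\mathrm{Mor}_A$. We begin with the results from Heegaard Floer theory that we need.

### 2.1. Review of nice diagrams

Consider a Heegaard diagram with a set $\mathbf w$ of basepoints, one in each component of the complement of the $\alpha$-circles and one in each component of the complement of the $\beta$-circles. It is *nice* if all regions that miss $\mathbf w$ are bigons or squares.

An *empty polygon* from $x$ to $y$ is a domain that is an embedded bigon or rectangle, with convex corners and with no coordinate of $x$ or $y$ in its interior.

**Fact 2.1** (Sarkar and Wang [SW, sections 3 and 4]).

1. *Every admissible diagram can be made nice and admissible by finger moves and handleslides of the $\beta$-circles.*
2. *In a nice admissible diagram, an index one domain that misses $\mathbf w$ has holomorphic count $1$ if it is an empty polygon, and $0$ otherwise.*
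3. *The curves cut such a polygon $\psi$ into a grid if it is a rectangle, and along two families of nested arcs if it is a bigon. In particular, every component of $\psi\smallsetminus\boldsymbol\alpha$ meets every component of $\psi\smallsetminus\boldsymbol\beta$.*

The tilings in (3) are described in the proof of [SW, Theorem 3.3].

**Fact 2.2.** *The Maslov index of $\phi\in\pi_2(x,y)$ is $e(\phi)+n_x(\phi)+n_y(\phi)$, where $e$ is the Euler measure and $n_x,n_y$ are the point measures* [L]. *An admissible diagram for $L$ with $|L|+\nu$ pairs of basepoints, all of them blocked, computes $\widehat{\mathrm{HFL}}(L)\otimes V^\nu$* ([OS], [MOS, section 2]).

The second statement rests on a local stabilisation argument, which does not depend on the ambient manifold.

**Lemma 2.3.** *Let $i$ and $j$ be ends of different strands of $T$. Then $T$ has a peculiar Heegaard diagram that is nice and admissible for $\mathbf w=\{p_i,q_j,w_1,w_2,\dots\}$, and in which every site is occupied by some generator.*

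*Proof.* By the hypothesis on $i$ and $j$, the set $\mathbf w$ has one point in each complementary component, as required. Use finger moves to make every $\beta$-circle meet every site and every circle in $\boldsymbol\alpha^c$. Then every site is occupied by a generator. Use further finger moves to achieve admissibility [OS, section 3], and apply Fact 2.1(1).

Each of these moves takes place in a thin neighbourhood of an arc and some $\beta$-circles. It can therefore be chosen to miss the marks and all basepoints, and to keep all existing intersection points. $\square$

### 2.2. The glued diagram

There are three ways to match four ends in pairs, and $T_1$ and $T_2$ use at most two of them. So we can fix marks $i$ and $j$ that lie on different strands in both tangles. Put $A=A_{ij}$.

Let $\mathcal H_1$ and $\mathcal H_2$ be diagrams as in Lemma 2.3 for $\mathrm{mr}\,T_1$ and $T_2$, with surfaces $\Sigma_k$, curves $\boldsymbol\alpha_k^c$ and $\boldsymbol\beta_k$, and peculiar modules $C_k$. These two tangles have the same oriented boundary, so $C_1$ and $C_2$ are modules over the same graded algebra.

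Consider the cylinder $\mathbb R^2/\mathbb Z(4,4)$ with coordinates $(u,v)$. Its diagonal is a copy of $S^1$, with the mark $m$ at $(m,m)$. Label the unit square $[s,s+1]\times[t,t+1]$ by the path that runs in $\mathbb R$ from the site $[s,s+1]$ to the site $[t,t+1]$. In this way the squares correspond to the basis of $\mathcal A^\partial$. The sixteen squares whose labels survive in $A$ form the set
$$Z=\Delta^+\cup\Delta^-,\qquad \Delta^+=\{i\le u\le v\le i+4\},\qquad\Delta^-=\{j\le v\le u\le j+4\}.$$
For example, if $i=0$, the squares that overlap $\Delta^+$ are arranged as follows, where $\iota$ stands for an idempotent:
$$\begin{matrix}p_3p_2p_1&p_3p_2&p_3&\iota\\ p_2p_1&p_2&\iota\\ p_1&\iota\\ \iota\end{matrix}$$
The boundary of $Z$ consists of the *left* and *top* legs of the triangle $\Delta^+$ and the *right* and *bottom* legs of $\Delta^-$.

**Definition 2.4.** Cut $\Sigma_k$ along $S^1$. The result $\Sigma_k^\circ$ has a front and a back boundary circle.

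- Glue the front and back circles of $\Sigma_1^\circ$ to the top and bottom legs, using the coordinate $u$.
- Glue the front and back circles of $\Sigma_2^\circ$ to the left and right legs, using the coordinate $v$.

This identifies the three vertices of $\Delta^+$ with the mark $i$, and those of $\Delta^-$ with the mark $j$. The result is a closed surface $\Sigma$, oriented compatibly with $\Sigma_1$, $\Sigma_2$ and $Z$.

Reconnect the curves $\boldsymbol\beta_1$ by vertical strands in $Z$ and the curves $\boldsymbol\beta_2$ by horizontal strands. Set
$$\mathcal H=(\Sigma,\ \boldsymbol\alpha=\boldsymbol\beta_1\cup\boldsymbol\alpha_2^c,\ \boldsymbol\beta=\boldsymbol\alpha_1^c\cup\boldsymbol\beta_2).$$
The basepoints of $\mathcal H$ are the four marks and the basepoints of the closed components.

**Lemma 2.5.** *$\mathcal H$ is a diagram for $L$ with $|L|+\nu$ pairs of basepoints. Its generators correspond to the basis triples $(x,a,y)$ of $\mathrm{Mor}_A(C_1,C_2)$.*

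*Proof.* The diagram $\mathcal H_k$ builds its ball from a collar of $S$. One adds 0-handles for the closed components, then 1-handles with belt circles $\boldsymbol\alpha^c_k$, and then a handlebody with meridians $\boldsymbol\beta_k$. The feet of the 1-handles on $S$ can be pushed into any two discs, one in each hemisphere.

If we replace each $\Sigma_k^\circ$ in $\Sigma$ by two discs, we obtain the sphere $S$. If we make this replacement for only one value of $k$ and forget the corresponding curves, we recover the other diagram. So $\Sigma$ is obtained from $S$ by attaching the two families of handles on opposite sides, in discs with disjoint interiors.

One side of $\Sigma$ consists of the handlebody of $\mathcal H_1$ together with the 0- and 1-handles of $\mathcal H_2$. It is a handlebody with meridians $\boldsymbol\beta_1\cup\boldsymbol\alpha_2^c$. Likewise, the other side has meridians $\boldsymbol\alpha_1^c\cup\boldsymbol\beta_2$. The link meets $\Sigma$ in the $|T_1|+|T_2|-2$ pairs of basepoints, and meets each side in trivial arcs that miss the meridian discs.

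The circles $\boldsymbol\alpha_k^c$ meet only $\boldsymbol\beta_k$, which has one more member than $\boldsymbol\alpha_k^c$. So a generator of $\mathcal H$ has exactly one coordinate $\zeta=(u,v)$ in $Z$. The point $u$ completes the coordinates in $\Sigma_1^\circ$ to a generator $x$ of $\mathcal H_1$. The point $v$ completes those in $\Sigma_2^\circ$ to a generator $y$ of $\mathcal H_2$. The square containing $\zeta$ specifies the path $a$. $\square$

The weight of the mark $m$ in $\mathcal H$ is $\mathrm{wt}(p_m)+\mathrm{wt}(q_m)$. The other basepoints keep their weights. For $\mathcal H_1$ this holds because we have both exchanged $\alpha$ with $\beta$ and reversed the strands.

**Lemma 2.6.** *A region of $\mathcal H$ that contains neither $i$ nor $j$ is one of the following:*

- *a square inside $Z$;*
- *a region of **type $k$**, for $k=1$ or $2$, obtained from a region of $\mathcal H_k$ by attaching a rectangle of $Z$ along each of its edges on $S^1$.*

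*A region of type $k$ has the same shape as the underlying region of $\mathcal H_k$. The diagram $\mathcal H$ is nice and admissible for $\mathbf w=\{i,j\}\cup\{\text{all }w_l\}$.*

*Proof.* Every site meets $\boldsymbol\beta_1$. Hence the leftmost vertical strand runs alongside the whole left leg, inside the column $[i,i+1]\times[i,i+4]$, and crosses all horizontal strands. So the pieces of $Z$ along the left leg are rectangles between consecutive horizontal strands, apart from the two end pieces, which contain $i$. The same applies to the other three legs. All remaining pieces are cells of the grid. This proves the description of the regions, and hence niceness.

The set $\mathbf w$ has one point in each complementary component, by the choice of $i$ and $j$. A non-negative periodic domain that misses $\mathbf w$ restricts to such a domain in each $\mathcal H_k$, so it vanishes on both $\Sigma_k^\circ$. Every curve of $\mathcal H$ enters one of these surfaces. The domain therefore has no boundary and is zero. $\square$

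### 2.3. Stretching domains

**Definition 2.7.** Let $\xi=(x,a,y)$ and $\xi'=(x,a',y')$ be generators of $\mathcal H$ with the same $x$. Their coordinates $\zeta,\zeta'\in Z$ lie on one vertical strand. Let $\sigma$ be the segment from $\zeta$ to $\zeta'$, and let $\bar\sigma$ be its image in $S^1$ under $v$. Suppose that $\phi\in\pi_2(y,y')$ is a domain in $\mathcal H_2$ with
$$p_i(\phi)=q_j(\phi)=0\qquad\text{and}\qquad\partial_{S^1}\phi=\bar\sigma.\tag{3}$$

The *horizontal stretch* $\hat\phi$ equals $\phi$ on $\Sigma_2^\circ$ and $0$ on $\Sigma_1^\circ$. Along each horizontal segment of $Z$, it starts with the multiplicity of $\phi$ at the left leg. It changes only when crossing $\sigma$, in such a way that $\sigma$ has coefficient one in $\partial\hat\phi$.

By the second condition in (3), we arrive at the multiplicity of $\phi$ at the right leg. By the first, $\hat\phi$ vanishes along the top and bottom legs. Thus $\hat\phi\in\pi_2(\xi,\xi')$.

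The *vertical stretch* is defined in the same way for $\xi=(x,a,y)$, $\xi'=(x',a',y)$ and a domain $\phi\in\pi_2(x',x)$ in $\mathcal H_1$. In this case $\sigma$ lies on a $\beta$-circle of $\mathcal H$, so it runs from $\zeta'$ to $\zeta$.

**Lemma 2.8.** *The following statements hold for horizontal stretches. They also hold for vertical stretches, with the two types of region exchanged.*

1. *For every mark $m$,*
$$n_m(\hat\phi)=p_m(\phi)+p_m(a)-p_m(a')=q_m(\phi)+q_m(a)-q_m(a').$$
2. *A domain of $\mathcal H$ that misses $i$, $j$ and all regions of type 1 is a horizontal stretch.*
3. *Suppose that $a$ and $a'$ are both $p$-paths or both $q$-paths. Then $\mu(\hat\phi)=\mu(\phi)$, and $\hat\phi$ is an empty polygon if and only if $\phi$ is.*

*Proof.* (1) Walk horizontally from the left leg to $(m,m)$. The initial multiplicity is $p_m(\phi)$. The point $\zeta$ lies above and to the left of this mark exactly when $a$ contains $p_m$, and likewise for $\zeta'$ and $a'$. So we cross $\sigma$ with signed count $p_m(a')-p_m(a)$. Walking from the right leg gives the second expression.

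(2) Such a domain vanishes on $\Sigma_1^\circ$. The part of its boundary on $\boldsymbol\beta_1$ is therefore a chain in the interior of the vertical strands, with boundary $\zeta'-\zeta$. So $x=x'$, and this chain is $\sigma$. Along horizontal segments the domain jumps only at $\sigma$. Hence its restriction $\phi$ to $\Sigma_2^\circ$ satisfies (3), and the domain is $\hat\phi$.

(3) Here $\sigma$ has length less than 4, so it meets each horizontal segment at most once. On each segment, $\hat\phi$ takes the front multiplicity of $\phi$ to the left of $\sigma$ and the back multiplicity to the right. In other words, $\hat\phi$ arises from $\phi$ by widening the arcs in which $\phi$ meets $S^1$ into horizontal strips.

This preserves the topological type and the corners. The four multiplicities around $\zeta$ and $\zeta'$ are those around the corresponding points of $S^1$. The Euler measures agree by Lemma 2.6. Both claims follow, the first from Fact 2.2. $\square$

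The next lemma is the reason why the two sides never interact.

**Lemma 2.9.** *An empty polygon $\psi$ in $\mathcal H$ that misses $\mathbf w$ does not contain regions of both types.*

*Proof.* The $\alpha$-edges of a region of type 1 lie on $\boldsymbol\beta_1$ and extend edges of $\mathcal H_1$. So crossing one of them inside $\psi$ leads to another region of type 1. Thus the regions of type 1 in $\psi$ fill whole components of $\psi\smallsetminus\boldsymbol\beta$. In the same way, those of type 2 fill whole components of $\psi\smallsetminus\boldsymbol\alpha$. If both types occurred, some region would have both types by Fact 2.1(3), which is impossible. $\square$

### 2.4. The glueing formula

**Proposition 2.10.** *The bijection of Lemma 2.5 is an isomorphism of relatively bigraded complexes*
$$\widehat{\mathrm{CFL}}(\mathcal H)\cong\mathrm{Mor}_A(C_1,C_2).$$

*Proof.* By Fact 2.1(2), the differential on the left counts empty polygons that miss all basepoints. The arrows of $C_k$ that survive in $A$ count empty polygons of $\mathcal H_k$ with non-zero label in $A$.

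Let $\psi$ be a polygon counted on the left, going from $\xi=(x,a,y)$ to $\xi'=(x',a',y')$. By Lemmas 2.9 and 2.8(2), it is a horizontal or a vertical stretch. It is not both, since the stretch of zero is zero.

Suppose that $\psi=\hat\phi$ is horizontal. Then $\phi\ge0$ and $n_m(\hat\phi)=0$ for all $m$. So Lemma 2.8(1) says that $a'=a(\phi)\,a$. By Lemma 2.8(3), $\phi$ is an empty polygon. It therefore gives a term of the second sum in (1).

Conversely, consider a term of that sum. It is given by an empty polygon $\phi\in\pi_2(y,y')$ such that $a':=a(\phi)\,a$ is non-zero in $A$. The chains $\partial_{S^1}\phi$ and $\bar\sigma$ have the same endpoints and the same multiplicity at each mark. So they coincide, and (3) holds. By Lemma 2.8, $\hat\phi$ is an empty polygon that misses all basepoints.

Thus the horizontal stretches account exactly for the second sum in (1). In the same way, the vertical stretches account for the first.

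It remains to compare gradings. Let $\xi=(x,a,y)$ and $\xi'=(x,a',y')$, where $a$ and $a'$ are both $p$-paths or both $q$-paths. There is a domain $\phi\in\pi_2(y,y')$, because $\mathcal H_2$ describes a homology sphere. We can arrange (3) in two steps.

- Add a multiple of the front component of the complement of the $\alpha$-circles, so that $\partial_{S^1}\phi=\bar\sigma$.
- Add multiples of the two distinct components of the complement of $\boldsymbol\beta_2$ that contain $p_i$ and $q_j$, so that $p_i(\phi)=q_j(\phi)=0$.

Now apply (2) to both $\phi$ and $\hat\phi$. Parts (1) and (3) of Lemma 2.8 give
$$\mathrm{gr}(\xi')-\mathrm{gr}(\xi)=\mathrm{gr}(y')-\mathrm{gr}(y)+\mathrm{gr}(a')-\mathrm{gr}(a),$$
which is the difference of the degrees in $\mathrm{Mor}_A$. Vertical stretches give the corresponding statement for generators with the same $y$.

Moves of these two kinds connect all generators. To see this, fix generators $x_0$ and $y_0$ on the site $[i,i+1]$, and recall that every site is occupied. From any $(x,a,y)$, move vertically to some $(x,\iota,y')$. Then move left to $(x_0,a'',y')$, where $a''$ is a $p$-path. Finally, move down to $(x_0,\iota,y_0)$. $\square$

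**Theorem 2.11** (Glueing Theorem, morphism form). *There is a bigraded isomorphism*
$$\widehat{\mathrm{HFL}}(L)\otimes V^\nu\cong H_*\,\mathrm{Mor}(\mathrm{CFT}^\partial(\mathrm{mr}\,T_1),\mathrm{CFT}^\partial(T_2)).$$

*Proof.* Combine Fact 2.2, Lemma 2.5, Proposition 2.10 and Lemma 1.5. $\square$

Let $b\mapsto\bar b$ be the anti-automorphism of $\mathcal A^\partial$ that exchanges $p_m$ and $q_m$. Fix any one truncation $A$. Let $\mathcal P$ be the graded vector space $A$ with the two commuting left actions
$$b\cdot_1a=a\bar b,\qquad b\cdot_2a=ba$$
of $\mathcal A^\partial$, and with no differential or higher operations. It is bounded and strictly unital.

**Theorem 2.12** (Glueing Theorem, tensor form). *There is a bigraded homotopy equivalence*
$$\widehat{\mathrm{CFL}}(L)\otimes V^\nu\simeq\mathrm r(\mathrm{CFT}^\partial(T_1))\boxtimes\mathcal P\boxtimes\mathrm{CFT}^\partial(T_2).$$

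*Proof.* Reversing the strands of a tangle negates all Alexander gradings, which is the operation $\mathrm r$ on modules. Reversing the orientation of the Heegaard surface reverses all discs and exchanges front and back. So $\mathrm{CFT}^\partial(\mathrm{mr}\,T_1)$ arises from $\mathrm r(\mathrm{CFT}^\partial(T_1))$ by negating the gradings and replacing each arrow $x\xrightarrow{b}x'$ by $x'\xrightarrow{\bar b}x$.

By (1), the box tensor product is therefore $\mathrm{Mor}_A(\mathrm{CFT}^\partial(\mathrm{mr}\,T_1),\mathrm{CFT}^\partial(T_2))$. Lemma 1.5 holds for every truncation, so the claim follows from Theorem 2.11. $\square$

## 3. Peculiar modules and nets

This section is pure linear algebra. We classify representations of nets, and then show that a peculiar module is determined by such a representation.

### 3.1. Representations of nets

**Definition 3.1.** A *net* consists of the following data:

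- a set of *edges*, each with two *ends*;
- a finite totally ordered set of *slots* at each end;
- a fixed-point-free involution $b\mapsto b^*$ on the set of all slots.

A *representation* $R$ assigns to the edges vector spaces $R_e$ of finite total dimension. Each end of $e$ carries a decreasing flag on $R_e$, whose subquotients $R_b$ are indexed by the slots at that end. In addition, $R$ specifies mutually inverse isomorphisms $R_b\rightleftarrows R_{b^*}$. A *morphism* is a family of linear maps that preserve the flags and commute with these isomorphisms.

A morphism that is bijective on every $R_e$ and on every $R_b$ is an isomorphism.

**Definition 3.2.** A *passage* is a pair $(b,c)$ of slots at opposite ends of one edge. A *cycle* $\gamma$ is a cyclic sequence of passages $(b_r,c_r)$ with $b_{r+1}=c_r^*$, taken up to reversal. It is *primitive* if it is not a repetition of a shorter cycle.

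A *local system* $X$ on $\gamma$ consists of vector spaces $X_r$ and isomorphisms $X_r\to X_{r+1}$. Once a direction is chosen, it is determined up to isomorphism by the similarity class of its monodromy.

The representation $R(\gamma,X)$ assigns to an edge the sum of the $X_r$ over the passages through that edge. The summand $X_r$ sits in positions $b_r$ and $c_r$ of the two flags, and the isomorphisms are those of $X$.

**Definition 3.3.** The *derived net* $N'$ of a net $N$ has an edge for each pair $\{b,b^*\}$, with ends $b$ and $b^*$. The slots at the end $b$ are the passages $(b,c)$, ordered by $c$. The involution is $(b,c)^*=(c,b)$.

A representation $R$ of $N$ gives a representation $R'$ of $N'$. Its space at $\{b,b^*\}$ is $R_b\cong R_{b^*}$. If $b$ lies at one end of $e$, then the flag at the other end of $e$ induces a flag on $R_b$. This is the flag of $R'$ at the end $b$. The subquotients at $(b,c)$ and $(c,b)$ are canonically isomorphic, because both are the $(b,c)$-piece of the associated bigraded space of $R_e$.

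The passages of a cycle $\gamma$ in $N$ are the junctions of a cycle $\gamma'$ in $N'$, and the junctions $\{c_r,b_{r+1}\}$ of $\gamma$ are the edges of $\gamma'$. This is a bijection between cycles that preserves primitivity and local systems. By construction,
$$R(\gamma,X)'\cong R(\gamma',X).$$

**Lemma 3.4.** *Every isomorphism $R'\to Q'$ is induced by an isomorphism $R\to Q$.*

*Proof.* Any two flags on a vector space have a common splitting. Choose such splittings $R_e=\bigoplus R_{b,c}$ and $Q_e=\bigoplus Q_{b,c}$. A map preserves both flags precisely when its only non-zero blocks $R_{b,c}\to Q_{\tilde b,\tilde c}$ have $\tilde b\ge b$ and $\tilde c\ge c$.

A morphism $R'\to Q'$ prescribes the blocks with $\tilde b=b$ and $\tilde c\geq c$, and the blocks with $\tilde c=c$ and $\tilde b\geq b$. The two prescriptions agree where they overlap. Set all other blocks equal to zero.

The resulting maps $R_e\to Q_e$ preserve both flags and induce the given maps on all $R_b$. So they form a morphism. If the given maps are bijective, then so are these. $\square$

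**Theorem 3.5.** *Every representation of a net is isomorphic to a finite sum $\bigoplus R(\gamma,X_\gamma)$ over distinct primitive cycles with non-zero local systems. The cycles are unique, and so are the local systems up to isomorphism.*

*Proof.* Derivation preserves the total dimension. The number of non-zero spaces of $R'$ is half the number of non-zero subquotients of $R$. This exceeds the number of non-zero spaces of $R$, unless every non-zero $R_e$ has exactly one non-zero subquotient at each end. That number is bounded by the total dimension. So some iterated derivative $R^{(n)}$ has only such one-step flags.

The non-zero edges and slots of $R^{(n)}$ then join up into disjoint circles. Hence $R^{(n)}$ is the sum of the local systems that it defines on these circles. Applying Lemma 3.4 $n$ times gives the desired decomposition of $R$.

Conversely, any decomposition of $R$ derives to a decomposition of $R^{(n)}$. A primitive cycle in the latter uses only non-zero slots, so it is one of the circles, traversed once. Its local system must then be the one that $R^{(n)}$ defines on that circle. $\square$

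### 3.2. From modules to nets

A peculiar module is *reduced* if no arrow is labelled by an idempotent. In this case $d=d_p+d_q$, with $d_p^2=p^4$ and $d_q^2=q^4$. We regard $d_p$ as an endomorphism of the free $\mathbb F_2[p]$-module $C[p]$, where a coefficient $p^k$ stands for the path of length $k$ between the relevant sites. In this subsection, "homogeneous" refers to sites as well as to degrees. Everything said about the front and $d_p$ applies equally to the back and $d_q$.

**Lemma 3.6.** *If $C$ is reduced, then $C[p]$ has a homogeneous basis consisting of pairs $x,x^*$ with*
$$d_px=p^{k}x^*,\qquad d_px^*=p^{4-k}x,\qquad k=k(x)\in\{1,2,3\}.$$

*Proof.* Choose an arrow $x\xrightarrow{p^k}y$ with $k$ minimal. Since $d_p^2=p^4$, we have $k\le2$, so $x$ and $y$ lie on different sites. Replace $y$ by $x^*=p^{-k}d_px$. Then $d_px^*=p^{4-k}x$.

By minimality of $k$, we can add a multiple of $x$ to every other basis element $w$ so that $x^*$ no longer occurs in $d_pw$. The coefficient of $x^*$ in $d_p^2w=p^4w$ is then $p^k$ times the coefficient of $x$ in $d_pw$. So that coefficient vanishes as well. The pair $x,x^*$ splits off, and we finish by induction. $\square$

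The same change of basis over $\mathcal A^\partial$, applied to an arrow labelled by an idempotent, splits off a contractible summand. Thus every peculiar module is homotopy equivalent to a reduced one.

Between reduced modules, a closed morphism of degree zero is an isomorphism as soon as its constant term is invertible, since the grading makes the remaining terms nilpotent. Homotopies do not change the constant term. So homotopy equivalent reduced modules are isomorphic.

For a reduced module $C$, let $F_k\subset C$ consist of the constant terms of those $\tilde v\in C[p]$ for which $p^k$ divides $d_p\tilde v$. In a basis as in Lemma 3.6, $F_k$ is spanned by the constant terms of the $x$ with $k(x)\ge k$. Thus
$$C=F_1\supset F_2\supset F_3\supset F_4=0.$$
Sending the constant term of $\tilde v$ to that of $p^{-k}d_p\tilde v$ induces a map
$$F_k/F_{k+1}\to F_{4-k}/F_{5-k}.$$
In the same basis, this map is $x\mapsto x^*$. So it is a well-defined isomorphism, with inverse the corresponding map for $4-k$.

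These data, together with those for $d_q$, form a representation $R(C)$ of the following net. The edges are the pairs (site, degree). Each edge has a front and a back end, with slots $k=1,2,3$ at each. Slot $k$ is paired with slot $4-k$ at the site and degree reached by an arrow of length $k$ in that hemisphere. Since the construction involves no choices, constant terms of closed morphisms of degree zero are morphisms of representations.

**Lemma 3.7.** *Reduced modules $C$ and $C'$ are isomorphic if and only if $R(C)\cong R(C')$.*

*Proof.* It suffices to show that every morphism $g\colon R(C)\to R(C')$ is the constant term of a closed morphism. Since $pq=qp=0$, a closed morphism is the same as a pair of maps with equal constant terms, one commuting with $d_p$ and the other with $d_q$. So we may treat each hemisphere separately.

In bases as in Lemma 3.6, $g$ is a sum of maps of two kinds.

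- The first kind is $x\mapsto y$, $x^*\mapsto y^*$, where $k(x)=k(y)$. This already commutes with $d_p$.
- The second kind is $x\mapsto y$, where $k(y)>k(x)$. This commutes with $d_p$ once we add the term $x^*\mapsto p^{k(y)-k(x)}y^*$, which does not affect the constant term. $\square$

**Definition 3.8.** A non-trivial loop on the 4-punctured sphere can be homotoped so that it consists of *chords*. These lie alternately in the front and the back, and each joins two distinct sites. The resulting cyclic sequence is unique, since it is the cyclically reduced edge path in the graph dual to the sites.

Let $X$ be a local system on such a loop $\gamma$. The module $\Pi(\gamma,X)$ is the sum of the fibres of $X$ at the points where $\gamma$ crosses the sites. Each chord contributes an arrow in each direction, given by parallel transport. The arrows are labelled by the shortest $p$-paths between the two sites for a front chord, and by the shortest $q$-paths for a back chord.

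A *grading* of $\gamma$ assigns degrees to the crossing points so that these arrows have the degree of a differential. For a collection $\Gamma$ of graded loops with local systems, $\Pi(\Gamma)$ is the direct sum.

Graded loops are precisely the cycles of our net, and $R(\Pi(\gamma,X))=R(\gamma,X)$. The two notions of primitivity agree. Indeed, suppose that the underlying loop of a cycle is an $n$-th power. Then one period shifts all degrees by some $g$ with $ng=0$. So $g=0$, and the cycle is an $n$-th power too.

**Theorem 3.9.** *Every peculiar module $C$ is homotopy equivalent to $\Pi(\Gamma)$ for a collection $\Gamma=\Gamma(C)$ of distinct primitive graded loops with non-zero local systems. This collection is unique up to homotopy of the loops and similarity of the local systems.*

*Proof.* Pass to a reduced module, which is unique up to isomorphism. Then apply Lemma 3.7 and Theorem 3.5. $\square$

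## 4. Morphisms as intersections of curves

It remains to compute morphism spaces from the curves. We use the definition of Lagrangian Floer homology from [Z, section 4].

**Definition 4.1.** Thicken the sites to bands, and draw the chords of two collections $\Gamma$ and $\Gamma'$ as straight lines in the two remaining discs. The collections are in *pairing position* if, in the boundary orientation of either disc, the endpoints of $\Gamma'$ on each site precede those of $\Gamma$, and the strands cross minimally in the bands.

The two discs orient a site in opposite ways. So in each band, every strand of $\Gamma$ crosses every strand of $\Gamma'$ once. These crossings are called *upper*, and crossings of chords are called *lower*.

The complex $\mathrm{CF}(\Gamma,\Gamma')$ has a summand $\mathrm{Hom}(X,X')$ for each crossing, where $X$ and $X'$ are the fibres of the local systems there. Its differential counts immersed bigons with convex corners, weighted by parallel transport. The oriented boundary of a bigon runs along $\Gamma$ from the source to the target. The homology of this complex is $\mathrm{HF}(\Gamma,\Gamma')$.

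An upper crossing of strands $x$ and $y$ has the degree of $(x,\iota,y)$. A lower crossing has the degree of $(x,a,y)$. Here $x$ is either endpoint of the chord of $\Gamma$, $y$ is the next endpoint of the other chord along the boundary of the disc, and $a$ is the path between them. The two choices of $x$ give the same degree, because the arrows of both chords have the degree of a differential.

**Theorem 4.2.** *There is a graded isomorphism $H_*\,\mathrm{Mor}(\Pi(\Gamma),\Pi(\Gamma'))\cong\mathrm{HF}(\Gamma,\Gamma')$.*

*Proof.* By Lemma 1.5, we may work over a truncation $A$. Cutting the boundary of each hemisphere at the mark whose arrow has been set to zero orders its sites linearly. A chord with endpoints $x_1<x_2$ then contributes the single arrow $x_1\to x_2$.

Let $K\subset\mathrm{Mor}_A$ be the subcomplex spanned by the triples with non-constant path. The quotient by $K$ has zero differential and is the span of the upper crossings. The complex $K$ is a direct sum over pairs of chords $x_1<x_2$ of $\Gamma$ and $y_1<y_2$ of $\Gamma'$ in the same hemisphere.

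Trivialise the local systems along these two chords. The corresponding summand is then $\mathrm{Hom}(X,X')$ tensored with a subcomplex of the square
$$\begin{matrix}(x_2,y_1)&\longrightarrow&(x_1,y_1)\\ \downarrow&&\downarrow\\ (x_2,y_2)&\longrightarrow&(x_1,y_2).\end{matrix}$$
This subcomplex is spanned by the corners $(x,y)$ with $s(x)<s(y)$. In pairing position, these are the corners for which $x$ precedes $y$.

A subcomplex spanned by corners of the square has one-dimensional homology if the number of corners is odd, and is acyclic otherwise. In our case the number is odd exactly when the endpoints interleave, that is, when the chords cross. The homology is then generated by $(x_1,y_2)$ or by $(x_1,y_1)+(x_2,y_2)$, which has the degree of the crossing. Thus $H_*(K)$ is the span of the lower crossings.

Next we compute the connecting homomorphism. Let $(x,y)$ be an upper crossing, and consider the two chords that end at $x$ and $y$ in one of the hemispheres. Adding the corner $(x,y)$ to their subcomplex changes the parity of the number of corners. So the boundary of this corner is non-zero in homology exactly when the chords cross. Consequently, $H_*\,\mathrm{Mor}_A$ is the homology of the following complex: each upper crossing maps, by parallel transport, to the crossing of the two adjoining chords on either side, whenever that crossing exists.

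Finally, we check that this complex is $\mathrm{CF}(\Gamma,\Gamma')$. In the universal cover, the curves lift to embedded lines that follow geodesics of the tree dual to the sites. Two such lines cross at most once in each band and in each disc, so their crossings occur in the same order along both. The bigons between them are therefore the lenses between consecutive crossings.

The two lines cross in every band that they share, and in every disc between two such bands. So consecutive crossings are precisely an upper crossing and a crossing of its adjoining chords. Since $\Gamma'$ precedes $\Gamma$ on the boundary of the disc, the boundary of the lens runs along $\Gamma$ from the upper crossing to the lower one. $\square$

Theorems 3.9 and 4.2 prove Theorem 0.2. Together with Theorem 2.11, they give Corollary 0.3.
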